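\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\def\De{\Delta}
\def\<{\langle}
\def\>{\rangle}
\def\Aut{\operatorname{Aut}}
\def\id{\operatorname{id}}
\def\FF{k\{\mathcal F\}}
\def\HK{\mathcal H_K}
\def\HGL{\mathcal H_{GL}}

\begin{document}
\title{Isomorphisms of Rooted Forests and Duality of Hopf Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hoffman, correcting a result of Panaite, used the symmetry groups of rooted
trees to identify the Grossman-Larson Hopf algebra with the graded dual of
Kreimer's Hopf algebra. We prove this theorem by describing one set of
bijections in two ways. The same count handles both the product and the
coproduct. It requires no orbits, stabilizers or enveloping algebras, and
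the Hopf algebra axioms for the Grossman-Larson operations follow from it.
\end{abstract}

\section{Introduction}
Rooted trees can be cut apart or grafted together. Cutting gives the
coproduct of the Hopf algebra $\HK$ of D. Kreimer \cite{K,CK}, and grafting
gives the product of the Hopf algebra $\HGL$ of R. Grossman and R. G. Larson
\cite{GL}. F. Panaite \cite{Pa} proposed that the two are dual, and
M. E. Hoffman \cite[Prop. 4.4]{H1} proved that in characteristic 0 they are,
once each tree is weighted by the order of its symmetry group. This note
gives a simpler proof of Hoffman's theorem.
\par
The original proof reduces the problem to primitive elements by means of the
Milnor-Moore and Poincar\'e-Birkhoff-Witt theorems, and then compares the
number of graftings with the number of cuts by computing stabilizers.
A second proof of Hoffman's \cite[\S4]{H2} omits the reduction but needs a
more elaborate stabilizer computation. J.-M. Oudom and D. Guin \cite{OG}
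first extend a pre-Lie product to the symmetric algebra, proving a series of
identities by induction, and then dualize the recursion for Kreimer's
coproduct. E. Bronasco \cite[\S3]{Br} compares finer and coarser decorations
of a forest through the index of one automorphism group in another.
A version for decorated forests, with grafting defined recursively, appears
in \cite[\S3]{BCMW}.
\par
We never evaluate a multiplicity or a quotient of group orders. In \S2 we
read Hoffman's inner product as the number of isomorphisms between two
forests, and in \S3 we write Kreimer's coproduct as a sum over sets of
vertices. These two sections only restate definitions. The proof itself is
in \S4: each side of the duality formula counts bijections between the same
two vertex sets, subject to the same conditions (Proposition 4.1). The
theorem (Proposition 4.2) follows at once, and the relation between
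multiplicities on which Hoffman's proofs rest becomes a corollary.
\par
Counting isomorphisms in order to avoid symmetry factors is a familiar
device. The closest use of it known to us is by S. Zhang \cite[\S2.2]{Z},
who notes that it proves \cite[Prop. 2.1]{H1}, the case in which a single
leaf is grafted. The same idea underlies the equivalence of groupoids for
cut operadic trees in \cite{GKT}, Riedtmann's formula for Hall numbers
\cite{R}, and the passage from labelled to unlabelled objects in \cite{AM}.
The description of forests by parent maps is also standard; see \cite{Sz}
for its use with $\HK$. What we add is the observation that, with parent
maps, one such count proves the whole theorem.

\section{The Vector Space of Forests}
A forest $u$ consists of a finite set $V(u)$ of vertices, not containing the
symbol 0, and a parent map
$$
p_u:V(u)\to V(u)\cup\{0\}
$$
whose iteration leads from every vertex to 0. The vertices with parent 0 are
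the roots; every other vertex is joined to its parent by an edge. A rooted
tree is a forest with one root. An isomorphism from $u$ to $v$ is a bijection
$f:V(u)\to V(v)$ with $fp_u=p_vf$, where we always put $f(0)=0$.
We write $uv$ for the disjoint union of $u$ and $v$, and 1 for the empty
forest.
\par
Turning 0 into an actual vertex makes $u$ into a rooted tree $B_+(u)$.
Every rooted tree arises in this way, and isomorphisms $u\to v$ are the same
as isomorphisms $B_+(u)\to B_+(v)$. The tree $B_+(1)$ is denoted $\bullet$.
\par
Fix a field $k$ of characteristic 0. Let $\FF$ be the vector space whose basis
is the set of isomorphism classes of forests, graded by the number of
vertices. We give it the symmetric bilinear form
\begin{equation}\label{form}
(u,v)=\text{the number of isomorphisms from $u$ to $v$},
\end{equation}
and set $(u\otimes v,u'\otimes v')=(u,u')(v,v')$. Thus $(u,v)$ is $|\Aut(u)|$
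if $u$ and $v$ are isomorphic, and 0 otherwise.
\begin{remark}
This is the inner product of \cite{H1}. There $(u,u)$ is defined as
$|SG(B_+(u))|$, where $|SG(t)|$ is the product, over all vertices of $t$, of
the number of permutations of the branches at that vertex that preserve
isomorphism type. An automorphism of $t$ consists of such a permutation at the
root together with an isomorphism of each branch onto its image, so
$|SG(t)|=|\Aut(t)|$ by induction.
\end{remark}

\section{The Hopf Algebra of Kreimer}
The algebra $\HK$ is $\FF$ with the product $uv$. Its counit takes the
coefficient of 1, and its coproduct is the algebra homomorphism determined by
\begin{equation}\label{rec}
\De B_+(u)=B_+(u)\otimes 1+(\id\otimes B_+)\De(u).
\end{equation}
For $T\subseteq V(w)$, let $w|T$ be the forest on $T$ in which a vertex keeps
its parent if that parent lies in $T$, and has parent 0 otherwise. Let
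$w\setminus T$ be the corresponding forest on the complement of $T$. Call $T$
a trunk of $w$ if $p_w(T)\subseteq T\cup\{0\}$. In these terms the
admissible-cut formula of \cite{CK} reads as follows.
\begin{prop} For every forest $w$,
\begin{equation}\label{cut}
\De(w)=\sum_{\text{$T$ trunk of $w$}}(w\setminus T)\otimes(w|T).
\end{equation}
\end{prop}
\begin{proof}
A trunk of $uv$ is the union of a trunk of $u$ and a trunk of $v$, so the sum
is multiplicative; for $w=1$ it is $1\otimes 1$. A trunk of $B_+(u)$ is either
empty or consists of the root and a trunk of $u$, so the sum satisfies
equation (\ref{rec}).
\end{proof}
Both $(\De\otimes\id)\De(w)$ and $(\id\otimes\De)\De(w)$ are now seen to be
the sum of $(w\setminus T)\otimes(w|(T\setminus T'))\otimes(w|T')$ over
trunks $T'\subseteq T$ of $w$. So $\HK$ is a connected graded bialgebra, and
hence a Hopf algebra. Its graded dual $\HK^{gr}$ carries the transposed
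operations; we write $\{Z_u\}$ for the basis of $\HK^{gr}$ dual to the basis
of forests.

\section{The Hopf Algebra of Grossman and Larson}
The space $\HGL$ has the rooted trees as a basis, graded by the number of
vertices other than the root. To multiply $B_+(u)$ by $B_+(v)$, one attaches
each root of $u$ to a vertex of $B_+(v)$ and sums over all the choices. To
comultiply $B_+(w)$, one distributes the components of $w$ between two new
roots in all possible ways. The unit is $\bullet$, and the counit takes the
coefficient of $\bullet$.
\par
We use $B_+$ to carry these operations over to $\FF$. Suppose $u$ and $v$ have
disjoint vertex sets. For a map $\alpha$ from the roots of $u$ to
$V(v)\cup\{0\}$, let $u\circ_\alpha v$ be the forest obtained from $uv$ by
giving each root $x$ of $u$ the parent $\alpha(x)$. Then the product and
coproduct of $\HGL$ become
$$
u\circ v=\sum_\alpha u\circ_\alpha v
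\qquad\text{and}\qquad
\De_{GL}(w)=\sum_{\substack{\text{$T$ union of}\\ \text{components of $w$}}}
(w\setminus T)\otimes(w|T).
$$
Notice that $uv$ is the term $\alpha=0$ of $u\circ v$, and that $\De_{GL}(w)$
is part of the sum (\ref{cut}). For this reason a single count proves both
of the following identities.
\begin{prop} For all forests $u,v,w$,
\newline
1. $(u\circ v,w)=(u\otimes v,\De(w))$;
\newline
2. $(uv,w)=(u\otimes v,\De_{GL}(w))$.
\end{prop}
\begin{proof}
A bijection $f:V(u)\cup V(v)\to V(w)$ is an isomorphism from $u\circ_\alpha v$
to $w$ exactly when $q=f^{-1}p_wf$ is the parent map of $u\circ_\alpha v$.
This can hold for only one $\alpha$, the restriction of $q$ to the roots of
$u$. So by (\ref{form}), $(u\circ v,w)$ is the number of bijections $f$ such
that
\begin{itemize}
\item[(a)] $q(x)=p_v(x)$ for each vertex $x$ of $v$;
\item[(b)] $q(x)=p_u(x)$ for each non-root vertex $x$ of $u$, and
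$q(x)\notin V(u)$ for each root $x$ of $u$.
\end{itemize}
Put $T=f(V(v))$. By the definitions of \S3, (a) holds if and only if $T$ is a
trunk and $f$ restricts to an isomorphism $v\to w|T$, while (b) holds if and
only if $f$ restricts to an isomorphism $u\to w\setminus T$. Each trunk $T$
therefore accounts for $(u,w\setminus T)(v,w|T)$ of the bijections, and
summing over $T$ gives the first identity.
\par
For such an $f$, we have $\alpha=0$ if and only if no edge of $w$ joins $T$ to
its complement, that is, if and only if $T$ is a union of components. Counting
only these $f$ gives the second identity.
\end{proof}
Hoffman's theorem is now immediate.
\begin{prop}
The linear map $\chi:\HGL\to\HK^{gr}$ with
$$
\<\chi(t),w\>=(t,B_+(w))
$$
for rooted trees $t$ and forests $w$ is an isomorphism of graded Hopf
algebras.
\end{prop}
\begin{proof}
With $\HGL$ identified with $\FF$ as above, $\<\chi(u),w\>=(u,w)$. Thus
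$\chi(u)=|\Aut(u)|Z_u$, and $\chi$ is a degree-preserving bijection because
$k$ has characteristic 0. The two parts of Proposition 4.1 say that
\begin{align*}
\<\chi(u\circ v),w\>&=\<\chi(u)\otimes\chi(v),\De(w)\>,\\
\<\chi(w),uv\>&=\<(\chi\otimes\chi)\De_{GL}(w),u\otimes v\>,
\end{align*}
so $\chi$ preserves products and coproducts. It preserves the unit and counit
because $(1,w)=(w,1)$ is the coefficient of 1 in $w$. Since the antipode of a
bialgebra is unique, $\chi$ preserves it as well.
\end{proof}
\begin{remark}
Neither the associativity of $\circ$ nor its compatibility with $\De_{GL}$
was assumed. Both follow by transport along $\chi$, so we have also proved
the result of \cite{GL} that $\HGL$ is a Hopf algebra.
\end{remark}
Finally, we recover the multiplicities that the proof avoided. Let $n(u,v;w)$
be the number of maps $\alpha$ with $u\circ_\alpha v\cong w$, and let
$m(u,v;w)$ be the number of trunks $T$ of $w$ with $w\setminus T\cong u$ and
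$w|T\cong v$.
\begin{prop} For all forests $u,v,w$,
$$
n(u,v;w)\,|\Aut(w)|=m(u,v;w)\,|\Aut(u)|\,|\Aut(v)|.
$$
\end{prop}
\begin{proof}
The left side is $(u\circ v,w)$ and the right side is $(u\otimes v,\De(w))$.
\end{proof}
\begin{remark}
For rooted trees $u,v,w$ this is \cite[Prop. 4.3]{H1}, and in general it is
\cite[Lemma 4.1]{H2}. Both sources compute $m(u,v;w)$ as the size of a single
orbit of $\Aut(w)$. For general forests that approach needs a further
summation, since there can be several orbits. Take $\ell=B_+(\bullet)$ and
$c=B_+(\bullet\,\bullet)$, and let $u=\bullet\,\bullet$, $v=\bullet\,\ell$ and
$w=\ell\,c$. We get $v$ from $w$ by removing one leaf from each component
(two ways) or both leaves of $c$ (one way), and no automorphism of $w$
exchanges the two kinds of trunk. The proof of Proposition 4.1 is unaffected
by this: here $m(u,v;w)=n(u,v;w)=3$, and both sides count the same six
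bijections.
\end{remark}

\end{document}
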